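\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Prop}{Proposition}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Ex}{Example}
\newtheorem{CEx}{Counterexample}
\newtheorem{Rem}{Remark}
\newtheorem{Quest}{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}

\title{Cauchy--Binet formulae, inverses and Schur complements\\ of Manin matrices from one lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The main results of Chervov, Falqui and Rubtsov on Manin matrices are a Cauchy--Binet formula with a Capelli correction, the theorem that the inverse of a Manin matrix is Manin, and the Schur complement theorem. We derive all three from one lemma, whose proof consists in moving a linear form through a Grassmann monomial. The Cauchy--Binet formula is the iterate of the lemma. The other two theorems are its uncorrected case, applied to two matrix factorizations. No Cramer rule, condensation formula, quasideterminant or tensor calculus is needed.

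The determinantal identities are obtained over an arbitrary ring. The argument also gives the exact range of the inversion theorem: the inverse of an invertible Manin matrix $M$ is Manin if and only if $\det M$ is not a left zero divisor. This condition is used tacitly in the original proof, and it is automatic over Dedekind-finite rings. An explicit $2\times2$ example shows that it cannot be dropped in general.
\end{abstract}

\tableofcontents

\section{Introduction}

Determinants over a noncommutative ring are in general neither alternating in the columns nor multiplicative. Manin \cite{Manin} singled out quadratic relations on the entries which restore the first property. Chervov, Falqui and Rubtsov \cite{CFR} showed that a large part of linear algebra survives under these relations. Our purpose is to give a short common proof of their main theorems.

\begin{Def}
A rectangular matrix $M$ over an associative unital ring $\K$ is a \emph{Manin matrix} if, for all indices,
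\begin{equation}\label{manin}
[M_{ij},M_{kj}]=0,\qquad [M_{ij},M_{kl}]=[M_{kj},M_{il}].
\end{equation}
\end{Def}

For every square matrix, Manin or not, $\det$ means the column determinant
\[
\det A=\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\,A_{\sigma(1)1}A_{\sigma(2)2}\cdots A_{\sigma(n)n}.
\]
We call $\delta\in\K$ \emph{cancellable} if $\delta h=0$ implies $h=0$.

\subsection{Results and plan of the paper}

A Manin matrix $M$ defines a map $\Phi$ between Grassmann algebras with coefficients in $\K$. This map is right $\K$-linear, but usually not multiplicative. Lemma~\ref{key} says that, under the hypotheses of \cite{CFR}, it still {\bf turns multiplication by a column of $Y$ into multiplication by a shifted column of $MY$}. The consequences are as follows.

\begin{itemize}
\item Section \ref{CBsec}: the Cauchy--Binet formula \cite[Theorem 6]{CFR}, for all minors of rectangular matrices and with unchanged hypotheses. In the square case it reads
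\[
\det\bigl(MY+Q\diag(n-1,\dots,1,0)\bigr)=\det M\,\det Y.
\]
\item Section \ref{Invsec}: the inversion theorem and Jacobi's ratio theorem \cite[Theorems 1 and 3]{CFR}. They come from the factorization $1=M\cdot M^{-1}$.
\item Section \ref{Schursec}: the Schur complement theorem \cite[Theorem 2]{CFR}. It comes from the factorization
\[
\begin{pmatrix}A&B\\C&D\end{pmatrix}
=\begin{pmatrix}A&0\\C&1\end{pmatrix}
\begin{pmatrix}1&A^{-1}B\\0&D-CA^{-1}B\end{pmatrix}.
\]
\end{itemize}

One correction to the original statements is unavoidable. In \cite{CFR} the inverse and the Schur complements are asserted to be Manin as soon as the matrices involved are invertible, but the proof there also divides by determinants. Over an arbitrary ring these two assertions are false, as we show in Section~\ref{Nogosec}. We prove them when the relevant determinant is cancellable. For the inverse this condition is necessary and sufficient. For the Schur complement see Remark~\ref{noloss}. Both assertions hold exactly as stated in \cite{CFR} if $\K$ is \emph{Dedekind-finite}, that is, if $gh=1$ implies $hg=1$ in $\K$. This covers all domains and all Noetherian rings.

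Section~\ref{Warmsec} shows the mechanism on $2\times2$ matrices and is not used later. Section~\ref{Grsec} contains the notation and the lemma.

\subsection{Context and earlier proofs}

The description of the relations \eqref{manin} by anticommuting linear forms is due to Manin \cite{Manin}. It is a basic tool in \cite{CFR}, and it is our only one.

{\bf Cauchy--Binet formulae.}
The Capelli identity was extended to Manin matrices by Caracciolo, Sportiello and Sokal \cite{CSS}. Conditions 1 and 2 below, which generalize theirs, come from \cite[Section 6.1]{CFR}. The proof given there is the closest ancestor of ours. It is an induction which combines a first-column expansion with a Leibniz-rule computation of a commutator. We observe that the left hand side of Condition 1 is an anticommutator. The two conditions then merge into the single exchange rule \eqref{shift}, which replaces that computation. Exchange rules which shift a parameter are familiar from the exterior-algebra proofs of Capelli identities by Noumi, Umeda and Wakayama \cite{NUW} and Umeda \cite{Umeda}, and we take the idea from there.

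{\bf Inverses and Schur complements.}
These theorems were announced in \cite{CF}, after related results of Enriquez and Rubtsov \cite{ER}, Babelon and Talon \cite{BT} and Konvalinka \cite{Kon}. In \cite{CFR} they are proved independently of the Cauchy--Binet formula. The inverse is treated through Cramer's rule and the Desnanot--Jacobi formula. Schur's formula rests on a separate result about column operations, and the Manin property of the complement on block inversion and two applications of the inversion theorem.

The later accounts, which also cover deformed Manin matrices, start from Jacobi's ratio theorem \cite[Section 4]{CFRS}, \cite[Section 3]{JLZ}. The shortest one known to us is that of Jing, Liu and Zhang \cite{JLZ}. They prove Jacobi's theorem with antisymmetrizers on the $n$-th tensor power and deduce the inversion theorem from it. They reach the Schur complement, in Sylvester's form, through Cayley's complementary identity and Muir's law. The special case $Z=1$ of our formula \eqref{noQ} is already in \cite[Section 2]{JLZ}, where it gives a right inverse of $\det M$. For $M$ with commuting entries a similar computation appears in \cite{Gr}. What we add is that this formula yields the Manin relations directly, and that it holds for general $Z$, so that Schur complements need no further work.

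Invertibility of $\det M$ is an explicit hypothesis of the inversion theorem in \cite{JLZ}, and also in the version quoted from \cite{CFRS} in \cite{BR}. We have not found in the literature a proof that an extra hypothesis is needed.

\subsection{Remarks}

The proofs use no result from the literature and no assumption on the characteristic. Numbers of statements in \cite{CFR} refer to the arXiv version. ``Invertible'' always means invertible on both sides.

\section{Warm-up: the inverse of a $2\times2$ matrix}\label{Warmsec}

Let $M$ be a $2\times2$ Manin matrix with determinant $\delta$, and let $MN=1$. Take Grassmann variables $\psi_1,\psi_2$ commuting with $\K$, and put $\theta_p=\psi_1M_{1p}+\psi_2M_{2p}$. Relations \eqref{manin} give
\[
\theta_1^2=\theta_2^2=0,\qquad \theta_1\theta_2=-\theta_2\theta_1=\psi_1\psi_2\,\delta .
\]
We have $\psi_j=\sum_p\theta_pN_{pj}$, and $\psi_j$ anticommutes with each $\theta_q$. Hence
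\[
\psi_j\psi_l=-\sum_q\theta_q\psi_jN_{ql}
=\sum_{p,q}\theta_p\theta_qN_{pj}N_{ql}
=\psi_1\psi_2\,\delta\,(N_{1j}N_{2l}-N_{2j}N_{1l}).
\]
The left hand side is alternating in $j,l$, so
\[
\delta\,[N_{1j},N_{2j}]=0,\qquad
\delta\bigl([N_{11},N_{22}]-[N_{21},N_{12}]\bigr)=0 .
\]
Thus $N$ is a Manin matrix if $\delta$ can be cancelled.

\section{The Grassmann algebra and the main lemma}\label{Grsec}

\subsection{Notation and elementary properties}

Let $\Lambda_\psi$ be the Grassmann algebra over $\K$ on generators $\psi_1,\dots,\psi_n$ which commute with $\K$. For a multi-index $I=(i_1,\dots,i_r)$ put $\psi_I=\psi_{i_1}\cdots\psi_{i_r}$, and abbreviate other ordered products in the same way. The $\psi_I$ with $I$ strictly increasing form a basis of $\Lambda_\psi$ over $\K$. Sums over multi-indices always run over strictly increasing ones of the appropriate length.

To a matrix $A$ with $n$ rows we attach the linear forms $\psi^A_j=\sum_i\psi_iA_{ij}$. We write $A_{IJ}$ for the matrix with entries $A_{i_aj_b}$, where $J$ may be unordered and may contain repetitions. Three standard facts will be used.

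\begin{enumerate}
\item[(G1)] Each generator $\psi_i$ anticommutes with each form $\psi^A_j$.
\item[(G2)] $\psi^A_J=\sum_I\psi_I\det A_{IJ}$.
\item[(G3)] $A$ is Manin if and only if the forms $\psi^A_j$ have zero squares and anticommute pairwise.
\end{enumerate}
The first two follow by expanding the products. For the third, let $i<k$. The coefficients of $\psi_i\psi_k$ in $(\psi^A_j)^2$ and in $\psi^A_j\psi^A_l+\psi^A_l\psi^A_j$ are $[A_{ij},A_{kj}]$ and $[A_{ij},A_{kl}]-[A_{kj},A_{il}]$ respectively.

Now fix an $n\times m$ Manin matrix $M$ and write $\theta_p=\psi^M_p$. Let $\Lambda_\xi$ be a second Grassmann algebra over $\K$, with generators $\xi_1,\dots,\xi_m$. Define a right $\K$-linear map which preserves degrees by
\begin{equation}\label{Phi}
\Phi:\Lambda_\xi\to\Lambda_\psi,\qquad \Phi(\xi_Lh)=\theta_Lh\qquad(h\in\K),
\end{equation}
for increasing $L$. By (G3), formula \eqref{Phi} then holds for every multi-index $L$.

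\subsection{The main lemma}

Let $Y$ be an arbitrary $m\times s$ matrix and $Q$ an $n\times s$ matrix. The hypotheses of \cite[Section 6.1]{CFR} are the following.

\medskip
{\bf Condition 1.}\quad $\sum_l\theta_l\,[Y_{lj},\theta_p]=\theta_p\psi^Q_j$ for all $p,j$.

\medskip
{\bf Condition 2.}\quad $\theta_p\psi^Q_j=-\psi^Q_j\theta_p$ for all $p,j$.

\medskip\noindent
Since $\sum_l\theta_lY_{lj}=\psi^{MY}_j$ and $-\theta_l\theta_p=\theta_p\theta_l$, the sum in Condition 1 is an anticommutator:
\begin{equation}\label{anti}
\sum_l\theta_l\,[Y_{lj},\theta_p]=\psi^{MY}_j\theta_p+\theta_p\psi^{MY}_j .
\end{equation}

\begin{Lem}\label{key}
Under Conditions 1 and 2, every $u\in\Lambda_\xi$ homogeneous of degree $k$ satisfies
\[
\Phi(\xi^Y_j\,u)=(\psi^{MY}_j+k\,\psi^Q_j)\,\Phi(u).
\]
\end{Lem}

\begin{proof}
Put $z_k=\psi^{MY}_j+k\psi^Q_j$. By \eqref{anti} and the two conditions,
\begin{equation}\label{shift}
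z_k\theta_p=-\theta_p\psi^{MY}_j+\theta_p\psi^Q_j-k\,\theta_p\psi^Q_j=-\theta_p\,z_{k-1}.
\end{equation}
We may take $u=\xi_Lh$. Applying \eqref{shift} $k$ times, then \eqref{Phi}, then (G1), we get
\[
z_k\theta_Lh=(-1)^k\theta_Lz_0h=\Phi\bigl((-1)^k\xi_L\xi^Y_jh\bigr)=\Phi(\xi^Y_j\xi_Lh).\qedhere
\]
\end{proof}

\section{Cauchy--Binet formulae}\label{CBsec}

\subsection{The formula with a Capelli correction}

\begin{Th}\label{CB}
Let $M$ be an $n\times m$ Manin matrix, and let $Y$ and $Q$ satisfy Conditions 1 and 2. Then for $I=(i_1<\dots<i_r)$ and arbitrary $J=(j_1,\dots,j_r)$,
\[
\det\bigl((MY)_{IJ}+Q_{IJ}\diag(r-1,\dots,1,0)\bigr)=\sum_L\det M_{IL}\,\det Y_{LJ}.
\]
\end{Th}

\begin{proof}
Start from $\Phi(1)=1$ and apply Lemma~\ref{key} $r$ times. With (G2) this gives
\begin{equation}\label{iter}
\bigl(\psi^{MY}_{j_1}+(r-1)\psi^Q_{j_1}\bigr)\cdots
\bigl(\psi^{MY}_{j_{r-1}}+\psi^Q_{j_{r-1}}\bigr)\psi^{MY}_{j_r}
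=\Phi(\xi^Y_J)=\sum_L\theta_L\det Y_{LJ}.
\end{equation}
By (G2) again, the theorem is the equality of the coefficients of $\psi_I$.
\end{proof}

\begin{Ex}
Let $M_{ip}=x_{ip}$ be independent commuting variables and $Y_{lj}=\partial/\partial x_{jl}$. Then $[Y_{lj},\theta_p]=\delta_{lp}\psi_j$. Both conditions hold with $Q=1$, and Theorem~\ref{CB} is the Capelli identity.
\end{Ex}

\subsection{The case $Q=0$: division by a Manin matrix}

In this subsection $M$ is square. For increasing $I$ let $I^c$ be the increasing complementary multi-index, and define the sign $\varepsilon_I$ by $\psi_{I^c}\psi_I=\varepsilon_I\psi_1\cdots\psi_n$. Any increasing $L\ne I$ of the same length meets $I^c$, so that $\theta_{I^c}\theta_L=0$. Therefore
\begin{equation}\label{pair}
\theta_{I^c}\,\Phi\Bigl(\sum_L\xi_Lh_L\Bigr)=\varepsilon_I\,\psi_1\cdots\psi_n\,(\det M)\,h_I .
\end{equation}
In particular, \emph{$\Phi$ is injective if $\det M$ is cancellable.}

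\begin{Prop}\label{div}
Let $Z=MY$ with $M$ square, and suppose that the juxtaposed matrix $(M\,|\,Z)$ is Manin.
\begin{enumerate}
\item[\rm(a)] If $Y$ is square, then $\det Z=\det M\,\det Y$.
\item[\rm(b)] If $\det M$ is cancellable, then $Y$ is a Manin matrix.
\end{enumerate}
\end{Prop}

\begin{proof}
By (G3) the anticommutator \eqref{anti} vanishes, so Conditions 1 and 2 hold with $Q=0$. Thus (a) is a case of Theorem~\ref{CB}, and \eqref{iter} becomes
\begin{equation}\label{noQ}
\Phi(\xi^Y_J)=\psi^Z_J .
\end{equation}
Since $Z$ is Manin, it follows that $\Phi$ kills $(\xi^Y_j)^2$ and $\xi^Y_j\xi^Y_l+\xi^Y_l\xi^Y_j$. If $\Phi$ is injective, these elements vanish, and $Y$ is Manin by (G3).
\end{proof}

\begin{Rem}
When $Y$ is a single column, (b) says that the components of the solution of the linear system $MY=Z$ commute. This is the commutativity phenomenon of \cite{ER,BT}.
\end{Rem}

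\section{The inverse matrix and Jacobi's ratio theorem}\label{Invsec}

\begin{Th}\label{inv}
Let $M$ be an $n\times n$ Manin matrix, and let $N$ be an $n\times n$ matrix with $MN=1$. Then $\det M\,\det N=1$, and the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $\det M$ is cancellable;
\item[\rm(ii)] $NM=1$ and $N$ is a Manin matrix;
\item[\rm(iii)] $\det M$ is invertible.
\end{enumerate}
If $\K$ is Dedekind-finite, all three hold.
\end{Th}

\begin{proof}
The matrix $(M\,|\,1)$ is Manin by (G1) and (G3). Proposition~\ref{div} gives $\det M\det N=1$, and shows that $N$ is Manin under (i). Under (i) we also have $NM=1$, because $\Phi$ is injective and $\Phi(\xi^{NM}_j)=\psi^{MNM}_j=\theta_j=\Phi(\xi_j)$. So (i) implies (ii).

Under (ii) we may exchange $M$ and $N$ to get $\det N\det M=1$, which gives (iii). Clearly (iii) implies (i). In a Dedekind-finite ring, (iii) follows from $\det M\det N=1$.
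\end{proof}

Jacobi's theorem, from which the earlier proofs start, is now a by-product.

\begin{Cor}
Let $M$ be a square Manin matrix with $MN=1$. For increasing $I,J$ of length $r$,
\[
\det M\,\det N_{IJ}=(-1)^{\sum_a(i_a+j_a)}\det M_{J^cI^c}.
\]
\end{Cor}

\begin{proof}
By \eqref{noQ}, $\Phi(\xi^N_J)=\psi_J$. Multiply on the left by $\theta_{I^c}$. Formulas \eqref{pair} and (G2) give $\varepsilon_I\det M\det N_{IJ}=\varepsilon_J\det M_{J^cI^c}$. Finally, $\varepsilon_I=(-1)^{\sum_a(n-r+a-i_a)}$.
\end{proof}

\section{Schur complements}\label{Schursec}

\begin{Th}\label{schur}
Let $M=\begin{pmatrix}A&B\\C&D\end{pmatrix}$ be a Manin matrix with square blocks $A$ and $D$.
\begin{enumerate}
\item If $A$ has a right inverse $A^{-1}$, then
\[
\det M=\det A\,\det(D-CA^{-1}B).
\]
If moreover $\det A$ is cancellable, then $D-CA^{-1}B$ is Manin.
\item If $D$ has a right inverse $D^{-1}$, then
\[
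\det M=\det D\,\det(A-BD^{-1}C).
\]
If moreover $\det D$ is cancellable, then $A-BD^{-1}C$ is Manin.
\end{enumerate}
If $\K$ is Dedekind-finite, the cancellability assumptions hold automatically.
\end{Th}

\begin{proof}
Put $S=D-CA^{-1}B$. Then
\begin{equation}\label{fact}
M=M'Y,\qquad M'=\begin{pmatrix}A&0\\C&1\end{pmatrix},\qquad
Y=\begin{pmatrix}1&A^{-1}B\\0&S\end{pmatrix}.
\end{equation}
Every column of $(M'\,|\,M)$ is a column of the Manin matrix $(M\,|\,1)$, so $(M'\,|\,M)$ is Manin by (G3). From the definition of the column determinant, $\det M'=\det A$ and $\det Y=\det S$. As $S$ is a submatrix of $Y$, part 1 is Proposition~\ref{div} for the factorization \eqref{fact}.

Part 2 is part 1 for $\left(\begin{smallmatrix}D&C\\B&A\end{smallmatrix}\right)$. This matrix is obtained by applying one permutation to both the rows and the columns of $M$. So it is Manin, and by (G2) and (G3) it has the same determinant. The last assertion is Theorem~\ref{inv} for $A$ and for $D$.
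\end{proof}

\begin{Rem}\label{noloss}
Invertibility of $M$ was not needed, and only one diagonal block is involved in each part. Moreover, the conclusions of \cite[Theorems 1 and 2]{CFR} together force our hypothesis on $\det A$. Indeed, let $M$ and $A$ be invertible. By \eqref{fact}, $S$ is invertible and $S^{-1}$ is the lower right block of $M^{-1}$. If $M^{-1}$ and $S$ are Manin, then $\det M$ and $\det S$ are invertible by Theorem~\ref{inv}. Hence so is $\det A=\det M\,(\det S)^{-1}$.
\end{Rem}

\section{No-go facts}\label{Nogosec}

We show that the cancellability assumptions cannot be removed, even for algebras over $\CC$.

\begin{CEx}
\emph{There is an invertible $2\times2$ Manin matrix whose inverse is not Manin.}

Let $V=\CC[x,y]$ and $\K=\End_\CC V$. Define $\CC[y]$-linear operators $a,b$ and $\CC[x]$-linear operators $c,d$ on $V$ by
\[
\begin{array}{llll}
a\,x^{2i}=x^{3i},\quad & a\,x^{2i+1}=x^{3i+1},\qquad & b\,x^{2i}=x^{3i+1},\quad & b\,x^{2i+1}=x^{3i+2},\\[3pt]
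c\,y^{2i}=y^{i}, & c\,y^{2i+1}=0, & d\,y^{2i}=0, & d\,y^{2i+1}=y^{i}.
\end{array}
\]
The two pairs act on different variables, so $a,b$ commute with $c,d$. Hence
\[
T=\begin{pmatrix}a&b\\c&d\end{pmatrix}
\]
is a Manin matrix.

\emph{$T$ is invertible.} We must show that for all $U,W\in V$ the system $aF+bG=U$, $cF+dG=W$ has exactly one solution $F,G\in V$. The map $F\mapsto(F',F'')=(cF,dF)$ is a bijection $V\to V\oplus V$. In these coordinates the system is
\begin{equation}\label{syst}
aF'+bG'=U',\qquad aF''+bG''=U'',\qquad F'+G''=W.
\end{equation}
In terms of coefficients of powers of $x$, an equation $af+bg=u$ means
\[
f_{2i}=u_{3i},\qquad f_{2i+1}+g_{2i}=u_{3i+1},\qquad g_{2i+1}=u_{3i+2}.
\]
Take even and odd parts with respect to $x$. The first equation of \eqref{syst} fixes the even part of $F'$, leaves its odd part free, and then determines $G'$. The second fixes the odd part of $G''$, leaves its even part free, and then determines $F''$. The third equation determines exactly the two free parts. So $T$ has an inverse $N$.

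\emph{$N$ is not Manin.} From the definitions,
\[
T\begin{pmatrix}0\\1\end{pmatrix}=\begin{pmatrix}x\\0\end{pmatrix},\qquad
T\begin{pmatrix}1+xy\\-y\end{pmatrix}=\begin{pmatrix}1\\0\end{pmatrix}.
\]
Thus $N_{11}(x)=0$, $N_{21}(x)=1$ and $N_{11}(1)=1+xy$. It follows that
\[
[N_{11},N_{21}](x)=1+xy\ne0 .
\]
In agreement with Section~\ref{Warmsec}, we have $(ad-cb)(1+xy)=x-x=0$. So an invertible Manin matrix need not have an invertible determinant either, contrary to the corollary in \cite[Section 5.2]{CFR}.
\end{CEx}

\begin{CEx}
\emph{A Schur complement of a Manin matrix need not be Manin, even if $M$, $A$ and $D$ are all invertible.}

Keep $T$ and $\K$ as above, and pass to the ring $\K((t))$ of formal Laurent series in a central variable $t$. Put
\[
M=\begin{pmatrix}T&1_{2\times2}\\1_{2\times2}&t\,1_{2\times2}\end{pmatrix}.
\]
This matrix differs from $\left(\begin{smallmatrix}T&0\\0&0\end{smallmatrix}\right)$ by central entries, so it is Manin. Its diagonal blocks are invertible. The Schur complement $S=t-T^{-1}=-T^{-1}(1-tT)$ is invertible by the geometric series, and so $M$ is invertible by \eqref{fact}. But $[S_{11},S_{21}]=[N_{11},N_{21}]\ne0$.
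\end{CEx}

\section{Conclusion and an open question}

All the determinantal identities above are read off from the single formula \eqref{iter}, and they hold over every ring. The statements that a new matrix is Manin are the case $r=2$, $Q=0$ of that formula, combined with injectivity of $\Phi$. Injectivity is the only point where a condition on a determinant enters.

\begin{Quest}
Is there a version of the exchange rule \eqref{shift} which gives Theorem~\ref{CB}, with a nonzero correction, for the multiparameter Manin matrices of \cite{JLZ} with unrestricted parameters?
\end{Quest}

\end{document}
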